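\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Opt}{\mathbb{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bad}{bad}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The growth rate of the number of optimal paths]{The growth rate of the number of optimal paths in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

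\begin{abstract}
Nakajima showed that, in first-passage percolation on $\Z^d$ with an atom, the number of optimal paths lies between two exponentials. He left open whether it has a growth rate. We prove that it does, in every dimension and uniformly over all directions. The result covers all bounded useful distributions, and all square integrable distributions whose mass at the bottom of the support is less than $p_c$. We also show that nearly optimal paths have the same growth rate.
\end{abstract}
\maketitle

\section{Introduction}
Let $d\ge2$. Give the non-oriented nearest-neighbour edges of $\Z^d$ independent weights $\tau_e\ge0$ with distribution function $F$. The passage time of a path $\gamma$ is $t(\gamma)=\sum_{e\in\gamma}\tau_e$, and $t(u,v)$ is its infimum over paths from $u$ to $v$. A self-avoiding path attaining the infimum is called \emph{optimal}, and $\Opt(u,v)$ is the set of these paths. Let $F^-$ be the minimum of the support of $F$. Let $p_c$ and $\vec p_c$ be the thresholds of ordinary and oriented bond percolation on $\Z^d$.

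\begin{Def}[\cite{BK93}]
$F$ is \emph{useful} if it has finite mean, $F(F^-)<p_c$ when $F^-=0$, and $F(F^-)<\vec p_c$ when $F^->0$.
\end{Def}

Nakajima \cite[Theorems 1 and 2]{N} proved that $\liminf N^{-1}\log\sharp\Opt(0,N\e_1)>0$ when $F$ is useful and has an atom, and that the upper limit is finite if also $\E\tau_e^2<\infty$. He raised the existence of the limit as a problem. We solve it under either of the following assumptions:
\begin{itemize}
\item[(A)] $\E\tau_e^2<\infty$ and $F(F^-)<p_c$;
\item[(B)] $F$ is useful and has bounded support.
\end{itemize}

\subsection{Convergence of the growth rate}
We write $|\cdot|$ for the $\ell^1$ norm and $\mu$ for the time constant.

\begin{thm}\label{thm:main}
Assume {\rm(A)} or {\rm(B)}. There is a deterministic, continuous, positively homogeneous function $\sigma:\R^d\to[0,\infty)$ such that
\begin{equation}\label{eq:main}
\lim_{|x|\to\infty}\frac{\log\sharp\Opt(0,x)-\sigma(x)}{|x|}=0\qquad\text{a.s.}
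\end{equation}
If $F$ has an atom, then $\sigma(x)>0$ for all $x\ne0$. Moreover, for each $\eps>0$ there is $\delta>0$ such that, for large $|x|$,
\begin{equation}\label{eq:exp}
\P\bigl(t(0,x)\le\mu(x)+\delta|x|,\ |\log\sharp\Opt(0,x)-\sigma(x)|>\eps|x|\bigr)\le e^{-\delta|x|}.
\end{equation}
\end{thm}

\begin{remark}
No regularity of the limit shape is assumed. Among useful distributions with a second moment, one case is not covered: unbounded support together with $F^->0$ and $p_c\le F(F^-)<\vec p_c$. Our proof of Lemma~\ref{lem:drift} does not apply there.
\end{remark}

\subsection{Nearly optimal paths}
Allowing a small error in the passage time barely changes the rate.

\begin{thm}\label{thm:near}
Assume {\rm(A)} or {\rm(B)}. For each $\eps>0$ there is $\delta>0$ such that almost surely, for all large $|x|$, at most $e^{\sigma(x)+\eps|x|}$ self-avoiding paths $\gamma$ from $0$ to $x$ satisfy $t(\gamma)\le t(0,x)+\delta|x|$.
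\end{thm}

\subsection{Background and related works}
\subsubsection{Counting paths}
Duminil-Copin, Kesten, Nazarov, Peres and Sidoravicius \cite{DKNPS} proved an exponential lower bound for directed last-passage percolation. Jacquet's pattern theorems \cite{J1,J2} recover Nakajima's lower bound in all directions, with exponentially small error probability and without moment assumptions. For open paths in supercritical oriented percolation, the growth rate exists \cite{GGM} and is a zero-temperature limit of the polymer free energy \cite{FJ}.

Open paths can be concatenated, whereas a concatenation of optimal paths is rarely optimal. So subadditivity does not give \eqref{eq:main}. The same difficulty arises for the lengths and empirical measures of optimal paths, whose convergence is obtained in \cite{Ba,KRS} where a perturbed time constant is differentiable.

\subsubsection{The method}
If the limit failed to exist, there would be two kinds of nearly optimal paths, with different local growth rates. We insert the same very fast region into the environments of both. This forces them to share two distant vertices, which is a contradiction. Most of the work goes into finding scales at which such a region has probability bounded away from zero.

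The plan is inspired by the rounding of first-order transitions \cite{AW}. Lemma~\ref{lem:growth} iterates a multi-valued map argument (cf.\ \cite{DKNPS}) and uses the comparison of maxima of Dekking and Host \cite{DH}. Lemma~\ref{lem:scale} cuts paths as Alexander does \cite{Al}, to obtain an inequality of Simon's type \cite{Si}. Lemma~\ref{lem:drift} combines a martingale variance estimate (cf.\ \cite{NP}) with an adapted change of measure. Multiscale arguments with a change of measure and the BK inequality also appear in the recent work \cite{OA,JRS} on differentiability of planar limit shapes.

\subsection{Notation and standard facts}
Positive constants $c,C$ may change at each occurrence. We write $\gamma[u,v]$ for a subpath, $\oplus$ for concatenation, and $\cZ(v)=\{w:t(v,w)=0\}$. In case (B) we assume $F^->0$, since otherwise (A) holds. We use the following facts.

\begin{itemize}
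\item[(F1)] There is $\alpha>0$ such that, with probability at least $1-Ce^{-cn}$, every self-avoiding path from $0$ with $n$ edges has passage time at least $\alpha n$ \cite[Proposition 5.8]{K}. Subcritical clusters, in particular $\cZ(v)$, have exponential size tails \cite[Theorem 6.75]{G}.

\item[(F2)] $\mu$ is a norm with the symmetries of $\Z^d$, and $\E t(0,x)\ge\mu(x)$. Also $t(0,x)=\mu(x)+o(|x|)$ almost surely and in $L^1$ \cite{CD,K}. For $n\ge|x|$ we have $\P(t(0,x)<\mu(x)-\eps n)\le C_\eps e^{-c_\eps n}$ \cite[Theorem 3]{Ah}.

\item[(F3)] Fix a small $\delta_0>0$. Call a weight \emph{low} if it is at most $F^-+\delta_0$, and \emph{high} if it exceeds $F^-+2\delta_0$. In case (A), the edges that are not high are subcritical. In case (B), the probability that some optimal path from $0$ with $n$ edges has no high edge is at most $Ce^{-cn}$ (\cite[Theorem 1.4]{J1}, for a one-edge pattern). In case (B), optimality of such a path is decided within distance $Cn$ of $0$.

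\item[(F4)] (BK inequality, \cite{BK85}, \cite[Theorem 4.8]{K}.) For countably many decreasing events $A^i_j$, each depending on finitely many edges,
\[
\P\Bigl(\bigcup_jA_j^1\circ\dots\circ A_j^q\Bigr)\le\P^{\otimes q}\Bigl(\bigcup_jA_j^1\times\dots\times A_j^q\Bigr).
\]
Thus, in upper bounds, edge-disjoint paths may be given independent weights.

\item[(F5)] Mark each vertex with probability at most $q$, according to the weights within distance $n$ of it. Outside an event of probability exponentially small in $N$, every path from $0$ with at most $N$ edges meets at most $Cn^dq^{1/d}N$ marked vertices (cf.\ \cite{CGGK}).
\end{itemize}
To see (F5), cover the path by $CN/L$ cubes of side $L=\lceil q^{-1/d}\rceil$. There are $C^{N/L}$ such covers. Then apply a Chernoff bound in each of $Cn^d$ classes of independent marks.

\section{Proof of Theorem~\ref{thm:main}}
Fix $\xi$ with $|\xi|=1$, and a linear form $h(x)=\sum h_ix_i$ with $h\le\mu$ and $h(\xi)=\mu(\xi)$. By symmetry, assume that $h_1>0$ and all $h_i\ge0$. The \emph{level} of $x$ is
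\[
\ell(x)=\sum_{i:\,h_i>0}x_i,
\]
and the level of an edge is that of its midpoint. If $x\ne0$ and $\mu(x)=h(x)$, reflection symmetry gives $x_i\ge0$ whenever $h_i>0$, so $\ell(x)>0$. By compactness,
\begin{equation}\label{eq:cone}
c|x|\le\ell(x)+C(\mu(x)-h(x))\qquad(x\in\R^d).
\end{equation}

The \emph{excess} of a path $\gamma$ from $x$ to $y$ is $X(\gamma)=t(\gamma)-h(y-x)$. The path is a \emph{bridge} if its interior vertices have levels in the open interval $(\ell(x),\ell(y))$. Let $X(x,y)$ be the least excess of a bridge, with $X(x,x)=0$. If $\ell(y-x)\ge3$, there is a bridge with at most $C|y-x|$ edges. The variables $X(x,y)$ are subadditive, and independent over disjoint ranges of levels. For $\ell(z)\ge3$ put $g(z)=\E X(0,z)^+$. Then $g$ is subadditive, and
\begin{equation}\label{eq:g}
0\le\mu(z)-h(z)\le\E X(0,z)\le g(z)\le C|z|,\qquad |z|\le C(\ell(z)+g(z)).
\end{equation}

The first proposition supplies scales at which a gain much larger than the mean excess has probability of order one.

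\begin{prop}\label{prop:scale}
There are constants $C_0$, $\kappa\ge400$, $p\in(0,1)$ and sequences $z=z_m\in\Z^d$, $r=r_m\to\infty$ such that $k=\ell(z)$ satisfies $r\le k\le r^C$, and:
\begin{itemize}
\item[(a)] $\E(X(0,z+v)-C_0|v|)^+\le r$ whenever $\ell(v)=0$;
\item[(b)] $\P(X(0,z)\le-\kappa r)\to p$ as $m\to\infty$, and for each fixed $j\ge1$,
\[
\limsup_{m\to\infty}\P\bigl(X(0,jz)\le-j\kappa r+\sqrt r\bigr)\le p^{0.9j}.
\]
\end{itemize}
\end{prop}

A \emph{local property} $\cA$ is a translation covariant family of events $\cA(u,v)$, each determined by the weights within distance $C|v-u|$ of $u$. Fix a local property, a constant $C_1$, and an integer $K\ge k$.

\begin{Def}\label{def:good}
A level $a$ is \emph{good} for a path $\gamma=(\gamma_i)$ if:
\begin{itemize}
\item[(i)] $|i-j|\le\sqrt r$ whenever $\ell(\gamma_i)=\ell(\gamma_j)=a$;
\item[(ii)] whenever $j-i\ge k/2$ and both $\gamma_i,\gamma_j$ have levels within $K$ of $a$, we have $j-i\le C_1\ell(\gamma_j-\gamma_i)$ and $\cA(\gamma_i,\gamma_j)$ holds.
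\end{itemize}
\end{Def}

For a given path, goodness depends only on the weights within $R=CK$ levels of $a$, where we take $R\ge2K$. For a bridge $\gamma$ from $x$ to $y$, call a level in $[\ell(x),\ell(y))$ \emph{bad} if it is not good or lies within $R$ of an end. Let $\bad(\gamma)$ be the number of bad levels, and set
\[
W(x,y)=\min_{\gamma}\bigl\{X(\gamma)+\bad(\gamma)/K\bigr\}.
\]
Erasing loops keeps good levels good, so a self-avoiding bridge attains the minimum. The variable $W(x,y)$ is subadditive, depends only on the edges between the two end levels, and satisfies $0\le W(x,y)-X(x,y)\le\ell(y-x)/K$.

\begin{Def}
$\cA$ is \emph{sustainable} if one can choose $C_1$, $K=K_m$ and $y_m\in\Z^d$ so that $K/k\to\infty$ and $K\,\E W(0,y_m)/\ell(y_m)\to0$.
\end{Def}

\begin{prop}\label{prop:unique}
A local property and its complement cannot both be sustainable.
\end{prop}

The propositions are proved in Sections~\ref{sec:scale} and~\ref{sec:unique}. Here we deduce the theorem from them.

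\subsection{Extreme growth rates}
Write $S(u,v)=\log\sharp\Opt(u,v)$. Call $s\ge0$ \emph{attainable} if, along some sequence $x\to\infty$ and with deterministic error terms,
\begin{equation}\label{eq:att}
\P\bigl(t(0,x)\le h(x)+o(|x|),\ S(0,x)=sh(x)+o(|x|)\bigr)\ge e^{-o(|x|)}.
\end{equation}
By (F2), $\mu(x)=h(x)+o(|x|)$ along such a sequence. By (F1), we may also require that all optimal paths have at most $C|x|$ edges. Hence the attainable numbers form a nonempty compact set. Let $s_-$ and $s_+$ be its minimum and maximum. A subsequence argument gives, for each $\eps>0$, a $\delta>0$ such that for large $|x|$,
\begin{equation}\label{eq:range}
\P\bigl(t(0,x)\le h(x)+\delta|x|,\ S(0,x)\notin[s_-h(x)-\eps|x|,\,s_+h(x)+\eps|x|]\bigr)\le e^{-\delta|x|}.
\end{equation}

Given $n$, call a vertex $u$ \emph{regular} if the following hold for all $v$ with $|v-u|\le n$:
\begin{itemize}
\item[(R1)] self-avoiding paths from $u$ with $j\in[n,Cn]$ edges have time at least $\alpha j$;
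\item[(R2)] $\sharp\cZ(v)\le\eps_nn$ and $t(u,v)\ge\mu(v-u)-\eps_n^2n$;
\item[(R3)] if $\alpha n\le t(u,v)\le h(v-u)+\eps_nn$, then
\[
s_-h(v-u)-\eps_n'n\le S(u,v)\le s_+h(v-u)+\eps_n'n.
\]
\end{itemize}
We take $C$ in (R1) so large that regularity is determined within distance $Cn$ of $u$. By (F1), (F2) and \eqref{eq:range}, we can choose $\eps_n\to0$ with $\eps_n\ge n^{-1/4}$, and then $\eps_n'\to0$, so that $\P(u\text{ is irregular})\le e^{-\sqrt n}$ for large $n$.

Cut paths into consecutive \emph{blocks} of $n$ edges, leaving a remainder. A block is \emph{typical} if it is an optimal path, starts at a regular vertex, and has excess at most $\eps_nn$. By (R1), (R2) and \eqref{eq:cone}, both $h$ and $\ell$ increase by at least $cn$ along a typical block.

\begin{lem}\label{lem:blocks}
Fix a large $n$. Outside an event of probability exponentially small in $N$, every self-avoiding path $\gamma$ from $0$ with at most $CN$ edges satisfies:
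\begin{itemize}
\item[(i)] it has at most $e^{-n^{1/3}}N$ irregular vertices;
\item[(ii)] any $q$ edge-disjoint subpaths have total excess at least $-C\eps_n^2N-Cqn$;
\item[(iii)] if $X(\gamma)\le\eps_n^2N$, at most $C\eps_nN$ edges lie in blocks that have an irregular start or excess above $\eps_nn$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is (F5). A block with a regular start has excess at least $-\eps_n^2n$, and every path with at most $n$ edges has excess at least $-Cn$. Summing gives (ii) and (iii).
\end{proof}

Zero weights require some care. The \emph{core} of an optimal path is what remains after deleting its initial and final edges of weight zero. Let $S^\circ(u,v)$ be the logarithm of the number of cores of paths in $\Opt(u,v)$. Then
\[
0\le S(u,v)-S^\circ(u,v)\le C(\sharp\cZ(u)+\sharp\cZ(v)).
\]
Given edge-disjoint subpaths of an optimal path, we may replace their cores independently and reconnect inside the sets $\cZ$ of their endpoints. The new cores are traversed during disjoint time intervals. So this produces self-avoiding optimal paths with distinct cores, and $S^\circ$ is superadditive along optimal paths.

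\begin{lem}\label{lem:pure}
Suppose that $s_-<s_+$, and put $\bar s=(s_-+s_+)/2$. Let $\cA(u,v)$ be the event that, among self-avoiding paths from $u$ to $v$ with at most $C_2|v-u|$ edges, at least $e^{\bar sh(v-u)}$ minimize the passage time. If $C_2$ is large, both $\cA$ and its complement are sustainable.
\end{lem}
\begin{proof}
Take $s=s_+$ for $\cA$, and $s=s_-$ for its complement. Fix a large $m$ and put $n=\lfloor r^{1/3}\rfloor$. Let $x\to\infty$ as in \eqref{eq:att} and put $N=\ell(x)$, so that $|x|\le CN$. We work on the event in \eqref{eq:att}, intersected with the event that optimal paths have at most $CN$ edges and with the event of Lemma~\ref{lem:blocks}. The intersection still has probability $e^{-o(N)}$. Below, $\eps$ denotes deterministic quantities tending to $0$ as $m\to\infty$, uniformly in sufficiently large $N$.

\emph{Step 1: an optimal path whose blocks have rate $s$.}
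Every path in $\Opt(0,x)$ has at most $\eps N$ edges outside typical blocks. There are at most $e^{\eps N}$ possible sequences of block endpoints. Grouping the paths by this sequence, we find $\gamma\in\Opt(0,x)$ for which the sum of $S^\circ$ over typical blocks is at least $S(0,x)-\eps N$. By superadditivity, the sum is at most $S(0,x)$.

Hence the sum of $S^\circ(u,v)-sh(v-u)$ over the typical blocks $\gamma[u,v]$ is $O(\eps N)$. By (R3) and the extremality of $s$, its terms have a common sign up to errors $\eps n$. Call a typical block \emph{pure} if its term has absolute value at most $\eps n$. After increasing $\eps$, we have $n/\sqrt r\le\eps$, at most $\eps N$ edges of $\gamma$ lie outside pure blocks, and $S(0,x)-\sum_{\rm pure}S^\circ\le\eps N$. We now fix $\eps$.

\emph{Step 2: most levels are good.}
Consider a subpath $\gamma[u,v]$ with $j\ge\sqrt r$ edges, and the pure blocks it contains. Its \emph{defect} is the number of its edges outside these blocks, plus the amount by which $S^\circ(u,v)$ exceeds the sum of $S^\circ$ over them. By superadditivity, the defects of edge-disjoint subpaths sum to at most $C\eps N$. Call the subpath \emph{spoiled} if its defect exceeds $\sqrt\eps j$. By the covering lemma for intervals, spoiled subpaths cover at most $C\sqrt\eps N$ edges.

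An unspoiled subpath satisfies
\[
\min\{\ell(v-u),h(v-u)\}\ge j/C_1,\qquad |S^\circ(u,v)-sh(v-u)|\le C\sqrt\eps j,
\]
with $C_1$ independent of $m$. Replacing the cores of its pure blocks gives at least $e^{sh(v-u)-C\sqrt\eps j}$ optimal paths. By (R1) and (R2), each has at most $Cj$ edges. So for large $C_2$, and regular $u$ and $v$, the event $\cA(u,v)$ holds if $s=s_+$ and fails if $s=s_-$.

Put $K=\lfloor k\eps^{-1/4}\rfloor$, so that $K\le r^C$. A level is good unless it is visited by a spoiled subpath, or lies within $K$ of the level of an irregular vertex of $\gamma$, or of a spoiled subpath with at least $k/2$ edges. The number of such levels is at most
\[
C\sqrt\eps N(1+K/k)+CKe^{-n^{1/3}}N\le\eta N,\qquad\text{where }\eta=C\eps^{1/4}.
\]

\emph{Step 3: passing to expectations.}
Put $\delta=\eta/K$ and $A=\lceil1/\delta\rceil$, and let $L=Aj$ with $j$ large. For $0\le i<\lfloor N/L\rfloor$, let $\beta_i$ be the part of $\gamma$ from its last visit to level $iL$ until its next visit to level $(i+1)L$. This is a bridge.

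Apply Lemma~\ref{lem:blocks}(ii), with block length $\lfloor\sqrt L\rfloor$, to the complement of those $\beta_i$ that have positive excess. It gives $\sum_iX(\beta_i)^+\le\delta N$ for large $L$ and $N$. Also $\sum_i\bad(\beta_i)\le2\eta N$. Hence at least $N/(3L)$ of the $\beta_i$ are \emph{cheap}, meaning that they have at most $CL$ edges and $X(\beta_i)+\bad(\beta_i)/K\le12\delta L$.

Let $q_L$ be the probability that a cheap bridge from level $0$ to level $L$ starts within distance $L$ of the origin. The starting points of the $\beta_i$ can be located to within distance $L$ in $C^{N/L}$ ways. By independence of the slabs,
\[
e^{-o(N)}\le C^{N/L}q_L^{N/(3L)}.
\]
So $q_L\ge c$ for all large $L$.

Join the ends of a cheap bridge to nearest points of $j\Z^d$ at levels $-j$ and $L+j$. The connections use independent weights, and add at most $Cj\le C\delta L$ to $W$ in mean. The number of possible pairs of points is bounded independently of $j$. Therefore there is $y$ with $\ell(y)=A+2$ such that
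\[
\limsup_{j\to\infty}\P\bigl(W(0,jy)\le C\delta\ell(jy)\bigr)>0.
\]
By Kingman's theorem, $W(0,jy)/j$ converges in $L^1$ to a constant. So a large multiple $y_m$ of $y$ satisfies $K\,\E W(0,y_m)/\ell(y_m)\le C\eta$, which tends to $0$.
\end{proof}

\subsection{Conclusion}
Lemma~\ref{lem:pure} and Proposition~\ref{prop:unique} give $s_-=s_+$. Put $\sigma(\xi)=s_+\mu(\xi)$. For $x/|x|$ in a small neighbourhood of $\xi$, \eqref{eq:range} yields
\[
\P\bigl(t(0,x)\le\mu(x)+\delta|x|/2,\ \bigl|S(0,x)-\sigma(\xi)|x|\bigr|>2\eps|x|\bigr)\le e^{-\delta|x|}.
\]
By (F2), it follows that $\sigma(\xi)$ does not depend on the choice of $h$ and is continuous in $\xi$. Extend $\sigma$ by homogeneity. Compactness of the sphere gives \eqref{eq:exp}. Then (F2) and the Borel--Cantelli lemma give \eqref{eq:main}. If $F$ has an atom, positivity of $\sigma$ is Nakajima's lower bound \cite[Theorem 1]{N}; its version for all directions is deduced from \cite[Theorem 1.4]{J1} in Section 1.3 of that paper.\qed

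\section{Proof of Proposition~\ref{prop:scale}}\label{sec:scale}
Attach independent uniform labels to the edges, and let $\omega$ denote the weights and labels together. Among self-avoiding bridges of least time between two points, \emph{select} the one with the least sum of labels.

\subsection{A polynomial gain}
\begin{lem}\label{lem:growth}
There is $\chi\in(0,1)$ such that, if $|z|$ is large and $g(z)\le|z|^\chi$, then
\[
\P(X(0,z)\le-|z|^\chi)\ge|z|^{-1/\chi}.
\]
\end{lem}

We will lower the weights on a sparse set of edges of the selected bridge, built recursively. Two inexpensive modifications can be combined. An expensive one can be recognized afterwards, so the freedom to choose its position reduces its cost.

\begin{proof}
\emph{Step 1: states.}
Put $N=\ell(z)$, so that $|z|\le CN$. Let $\gamma$ be the selected bridge from $0$ to $z$. Its mean length is at most $CN$ by (F1). Let $x_b$ be its first vertex at level $b$, and let $\omega_{<b}$ be the restriction of $\omega$ to edges of level less than $b$. The \emph{state} at level $b$ is $Y_b=(\omega_{<b},x_b)$.

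The subpath $\gamma[0,x_b]$ is the selected bridge to $x_b$, so $Y_b$ determines all earlier states. We use the same rule to define the earlier states of an arbitrary pair $(\omega_{<b},x)$. Let $\nu_b$ be the product of $\P$ and counting measure on level $b$. The density of $Y_b$ with respect to $\nu_b$ is
\[
\rho_b(\omega_{<b},x)=\P(x_b=x\mid\omega_{<b}).
\]
Put $U_b=\log\rho_b(Y_b)\le0$. Then $-\E U_b$ is at most the entropy of $x_b$, so
\begin{equation}\label{eq:ent}
-\E U_b\le C\log N.
\end{equation}
We repeatedly use the following observation.
\begin{itemize}
\item[($*$)] If weights are lowered on the selected bridge from $0$ to $x$, then every selected bridge that begins with it remains selected.
\end{itemize}

\emph{Step 2: modifications.}
A \emph{modification} on $[a,b]$ is a randomized rule that looks only at $Y_b$. It lowers some weights of the selected bridge to $x_b$, on edges with levels in $(a,b)$. It also returns a \emph{size} $w\in[1,N]$ and a \emph{cost} $u$, with $\E|u|<\infty$. Writing primes for modified objects, we require that, for all $\phi\ge0$,
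\begin{equation}\label{eq:cost}
\int\E[e^{-u}\phi(Y_b')\mid Y_b=Y]\,\nu_b(dY)\le\int\phi\,d\nu_b.
\end{equation}
The cost may be $+\infty$ on states of density zero. There are three consequences.

First, \eqref{eq:cost} holds at every later level $b'$. Indeed, by ($*$), the set of vertices at level $b'$ whose selected bridge first reaches level $b$ at $x_b$ can only grow. Sum $\phi$ over this set, integrate over the new edges, and apply \eqref{eq:cost}. At level $N$ we obtain
\begin{equation}\label{eq:final}
\E[e^{-u}\phi(\omega')]\le\E\phi(\omega),\qquad\text{and in particular }\E e^{-u}\le1.
\end{equation}

Second, let $\rho'_{b'}$ be the density of $Y'_{b'}$. The \emph{sharp cost}
\[
\hat u=\log\rho'_{b'}(Y'_{b'})-U_{b'}
\]
satisfies \eqref{eq:cost} at level $b'$, by direct substitution. Taking $\phi=\rho'_{b'}$ in the inequality for $u$ gives $\E e^{\hat u-u}\le1$. Hence $\E\hat u\le\E u$.

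Third, $\exp(U'_j-U_j)$, $j\ge b$, is a supermartingale for the filtration generated by $(Y_j,Y_j')$, where $U'_j=\log\rho_j(Y_j')$. Indeed, given $Y_j$, the next state has density $\rho_{j+1}/\rho_j(Y_j)$ on the states extending $Y_j$. By ($*$), their modified versions extend $Y_j'$, and $\rho_{j+1}$ integrates to $\rho_j(Y_j')$ over all extensions of $Y_j'$.

\emph{Step 3: the tree of intervals.}
Put $D=10^4$ and $n_0=\lceil\log^2N\rceil$. Take an interval in $[N/3,2N/3]$ of length $n_0D^J$, with $J\ge c\log N$. Divide it repeatedly into $D$ equal children, down to leaves of length $n_0$. We construct a modification on each interval $I$, and track
\[
\Phi(I)=\E[\beta\log w-u],\qquad\text{where }\beta\log2=4\theta+\log D
\]
and $\theta$ is a large constant chosen below.

On a leaf $[a,b]$, consider the last $n_0$ edges of the bridge to $x_b$. If one of them is high, replace the last high weight by an independent sample from $F$ conditioned to be low. Set $w=1$. By ($*$), the modified edge is one of $n_0$ edges determined by $Y_b'$. So $u=\log(1+n_0/\P(\tau_e\text{ is low}))$ satisfies \eqref{eq:cost}.

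\emph{Step 4: recognizing an expensive modification.}
Suppose that modifications are given on the children $I_1,\dots,I_D$ of $I$. Let $w_i$ be the size of the $i$th, and $Y^i$ the state it produces at the right end of $I$. Let $\hat u_i$ be its sharp cost at the right end $b_i$ of $I_{\min(i+1,D)}$, and $\rho^i$ the corresponding modified density. Put
\[
M_i=\max_{b\in I_i}U_b,\qquad\Delta(I)=\E\Bigl[\max_iM_i-\frac1D\sum_iM_i\Bigr].
\]
Then $\sum_{1<i<D}\E|M_{i+1}-M_{i-1}|\le2D\Delta(I)$.

For $1<i<D$, say that a state \emph{rings alarm $i$} if $\rho^i>\theta\rho_{b_i}$ at level $b_i$, or if $M_{i+1}>M_{i-1}+\theta$. By Markov's inequality, the unmodified state rings some alarm with probability at most $D(1+2\Delta(I))/\theta$. Let $\cG(Y)=\{j,j+1\}$ if $j$ is the first alarm rung by $Y$, and $\cG(Y)=\emptyset$ if there is none. Modification $i$ does not affect the alarms $j\le i-2$. So $i\in\cG(Y^i)$ whenever $Y$ rings no alarm and $Y^i$ rings alarm $i$.

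Now suppose that $Y^i$ does not ring alarm $i$. Let $b$ be the first level in $I_{i+1}$ with $U_b\ge M_{i-1}-\theta$. It exists outside an event of probability at most $\E|M_{i+1}-M_{i-1}|/\theta$. Since $M_{i-1}$ is unchanged, $U'_b-U_b\le2\theta$. By optional stopping, $U'_{b_i}-U_{b_i}\le2\theta+\log\theta$ outside a further event of probability $1/\theta$. In that case
\[
\hat u_i\le\log\theta+U'_{b_i}-U_{b_i}\le4\theta.
\]
Therefore, if $i$ is uniform on $\{1,\dots,D\}$,
\begin{equation}\label{eq:detect}
\P\bigl(\hat u_i>4\theta,\ i\notin\cG(Y^i)\bigr)\le\eps(I):=\frac2D+\frac{2D(1+2\Delta(I))}{\theta}.
\end{equation}

\emph{Step 5: the recursion.}
Choose $i$ uniformly, put $i^*=i+D/2$ modulo $D$, and sample these two modifications independently given $\omega$. Let $H$ be the event that $\hat u_i,\hat u_{i^*}\le4\theta$. On $H$, apply both, and set
\[
w=w_i+w_{i^*},\qquad u=\hat u_i+\hat u_{i^*}+\log3.
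\]
Off $H$, apply only modification $i$, and set
\[
w=w_i,\qquad u=\hat u_i+\log3-\one_{\{i\in\cG(Y^i)\}}\log(D/2).
\]

We check \eqref{eq:cost}. The later of the two modifications does not change the input of the earlier one. So \eqref{eq:cost}, applied twice, bounds the contribution of $H$ by $\frac13\int\phi$. The rest contributes at most
\[
\frac1{3D}\sum_i\int\phi(Y)\Bigl(1+\frac D2\one_{\{i\in\cG(Y)\}}\Bigr)\,\nu(dY)\le\frac23\int\phi\,d\nu,
\]
where $\nu$ is the reference measure at the right end of $I$.

On $H$, the inequality $w_i+w_{i^*}\ge2\sqrt{w_iw_{i^*}}$ shows that $\beta\log w-u$ exceeds the average of $\beta\log w_j-\hat u_j$ over $j\in\{i,i^*\}$ by at least $\log D-\log3$. The event $H$ is symmetric in $i,i^*$, and $\P(\hat u_i>4\theta)\ge\P(H^c)/2$. Together with \eqref{eq:detect}, this gives
\[
\Phi(I)\ge\frac1D\sum_i\Phi(I_i)+\Bigl(\frac12-\eps(I)\Bigr)\log\frac D2-\log3.
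\]
Average $\Delta$ over each generation and sum over generations. The sum telescopes, and by \eqref{eq:ent} it is at most $C\log N\le C'J$. So we may fix $\theta$, independently of $N$, such that the generation averages of $\eps$ sum to at most $J/10$. The root then has $\Phi\ge J-C\log\log N\ge c\log N$.

Since $w\le N$ and $\E e^{-u}\le1$, we have $\beta\log w-u\ge\frac c2\log N$ with probability bounded below. By (F3), every leaf has a high edge to lower with probability $1-o(1)$. Thus, with probability bounded below, we also have $u\ge-C$ and $X(0,z)\le Cg(z)$, and the passage time drops by at least $\delta_0w$. On this event, $w\ge cN^{c'}$ and $u\le\beta\log N$. By \eqref{eq:final},
\[
\P\bigl(X(0,z)\le Cg(z)-cN^{c'}\bigr)\ge cN^{-\beta}.
\]
The lemma follows for small $\chi$.
\end{proof}

\subsection{A scale at which the fluctuations match the mean}
Define
\[
\Lambda(\lambda)=\sup_{\ell(y)\ge3}\frac{\log\E e^{-\lambda X(0,y)}}{\ell(y)}.
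\]
This function is convex and vanishes at $0$. By (F2) and \eqref{eq:cone}, it is finite for small $\lambda>0$.

It is also nonnegative, by Jensen's inequality, because $\inf_y\E X(0,y)/\ell(y)=0$. To see this, choose $x$ with $\ell(x)>0$ and $\E t(0,x)<h(x)+\eps\ell(x)$. The inequality persists when paths are confined to a large box. Concatenating many translates and adding a fixed segment in direction $\e_1$ at each end gives a bridge.

\begin{lem}\label{lem:scale}
There are $z=z_m$ and $r=r_m\to\infty$ with $|z|\le r^C$, $g(z)\le r$ and $\Var X(0,z)\ge cr^2$, such that $\limsup_m\ell(z)\Lambda(\theta/r)<\infty$ for every $\theta>0$.
\end{lem}
\begin{proof}
\emph{Step 1: doubling scales.}
For large $r$, put
\[
L(r)=\bigl(\Lambda(1/r)+r^{-3/\chi}\bigr)^{-1},\qquad Q(r)=\{y:3\le\ell(y)\le L(r),\ g(y)\le r\}.
\]
By convexity, $L(Mr)\ge ML(r)$ for $M\ge1$. By \eqref{eq:g}, the increasing function $f(j)=\log\bigl(L(2^j)\,\sharp Q(2^j)\bigr)$ is at most $Cj$. Apply the Hardy--Littlewood maximal inequality to its increments. This gives a constant $B$ and infinitely many $j$ such that $f(j+i)-f(j)\le Bi$ for all $i\ge0$, and $f(j)-f(j-i)\le Bi$ for $0\le i\le j/2$.

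Let $r=2^j\to\infty$ along these values, and write $L=L(r)$ and $Q=Q(r)$. The function $\psi(y)=g(y)/r+\ell(y)/L$ is subadditive. Its sublevel sets $Q_M=\{y:\ell(y)\ge3,\ \psi(y)\le M\}$ satisfy
\begin{equation}\label{eq:doubling}
Q\subset Q_2,\qquad\sharp Q_M\le\sharp Q(Mr)\le CM^C\sharp Q\quad(M\ge1).
\end{equation}

Suppose that the lemma fails. Then, for each fixed $M$,
\begin{equation}\label{eq:conc}
\Var X(0,w)=o\bigl(\max\{r,g(w)\}^2\bigr)\quad\text{uniformly in }3\le\ell(w)\le2ML.
\end{equation}
Otherwise the points $w$ and scales $\max\{r,g(w)\}$ would satisfy the lemma, since $L/L(r/\theta)$ is bounded for each $\theta$.

Put $\lambda=1/(2r)$ and
\[
\tilde X(x,y)=\lambda X(x,y)+\Lambda(\lambda)\ell(y-x),\qquad G(y)=\E e^{-\tilde X(0,y)}\le1.
\]
We claim that, for $w$ as in \eqref{eq:conc} and with $c$ independent of $M$,
\begin{equation}\label{eq:G}
G(w)\le3e^{-c\psi(w)}+o(1).
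\end{equation}
Since $\E X(0,w)\ge0$, \eqref{eq:conc} gives $X(0,w)\ge g(w)/2-r$ with probability $1-o(1)$. Also $\E e^{-2\lambda X(0,w)}\le e^{2M}$. By Cauchy--Schwarz,
\[
\E e^{-\lambda X(0,w)}\le2e^{-g(w)/(4r)}+o(1).
\]
This proves \eqref{eq:G} when $g(w)>r^2$. When $g(w)\le r^2$, the same bound and Lemma~\ref{lem:growth} force $|w|\le r^{2/\chi}$. Then $\Lambda(\lambda)\ell(w)=\ell(w)/L(2r)-o(1)\ge c\ell(w)/L-o(1)$, and \eqref{eq:G} follows again.

\emph{Step 2: a contraction.}
Fix a large $M$, and consider the selected bridge from $0$ to a point $z$ with $\ell(z)>2ML$. Let $x_b$ be its first vertex at level $b$, and take the least $b$ with $x_b\notin Q_M-Q_3$. Then $1\le b\le ML+1$. Put $y=x_{b-1}$, let $y'$ be the last vertex at level $b$, and set
\[
j=\bigl\lceil(|x_b-y|+|y'-x_b|)/r\bigr\rceil.
\]
The path splits into a bridge to $y$, a middle part, and a bridge from $y'$.

Consider the $(\sharp Q)^2$ pairs $w\in y+Q$, $w'\in y'-Q$. If $w=y+q$, then $x_b+q+3\e_1\notin Q_M$, while $\psi(x_b-y+3\e_1)\le Cj$. Hence
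\[
\psi(w)\ge M-Cj.
\]
Both $w$ and $w'$ are signed sums of at most five elements of $Q_{M+Cj}$. The Pl\"unnecke--Ruzsa inequality \cite[Section 6.5]{TV} states that $\sharp(A+A')\le T\sharp A$ implies $\sharp(iA'-i'A')\le T^{i+i'}\sharp A$ for iterated sumsets. With \eqref{eq:doubling}, it shows that for given $j$ the pair $(w,w')$ lies in a deterministic set of size at most $C(M+j)^C(\sharp Q)^2$.

For fixed $w$ and $w'$,
\begin{equation}\label{eq:hub}
\E\max_{y\in w-Q}e^{-\tilde X(0,y)}\le CG(w),\qquad
\E\max_{y'\in w'+Q}e^{-\tilde X(y',z)}\le CG(z-w').
\end{equation}
For the first bound, fix $s$ and stop at the first level containing some $y\in w-Q$ with $\tilde X(0,y)\le s$. The weights beyond this level are fresh, so $\tilde X(y,w)\le C$ with conditional probability at least $1/2$. Now integrate over $s$. The second bound is symmetric.

For given $j$, the maximum of $e^{-\lambda X}$ over all possible middle parts has mean at most $Ce^{-cj}$ once $r$ is large. Indeed, there are at most $(Mjr)^C$ choices of $(y,x_b,y')$, and their levels differ by at most one. By (F2) and \eqref{eq:cone}, the excess is at least $cjr-Cr$ for all of them, outside an event of probability $(Mjr)^Ce^{-cjr}$. It is always at least $-Cjr$.

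The three parts are edge-disjoint. Sum over $j,w,w'$, divide by $(\sharp Q)^2$, and use (F4), \eqref{eq:G} and \eqref{eq:hub}. This gives
\[
G(z)\le\sum_{j\ge1}C(M+j)^Ce^{-cj}\bigl(e^{-c(M-Cj)^+}+o(1)\bigr)\sup_{\ell(z')\ge\ell(z)-2ML}G(z').
\]
The sum is below $1/2$ if we take first $M$ and then $r$ large. Iterating, $G(z)\le4\cdot2^{-\ell(z)/(2ML)}$ for all $z$. Since $G(iz)\ge G(z)^i$, the factor $4$ can be dropped. This contradicts the definition of $\Lambda(\lambda)$ as a supremum.
\end{proof}

\subsection{From the variance to the lower tail}
\begin{lem}\label{lem:drift}
For the sequences of Lemma~\ref{lem:scale}, there is $c>0$ such that, for each $\theta>0$ and all large $m$,
\[
\log\E e^{-\theta X(0,z)/r}\ge c\theta^2-\theta.
\]
\end{lem}
\begin{proof}
Write $X=X(0,z)$, and let $\gamma$ be the selected bridge. Run Dijkstra's algorithm from $0$ on the graph available to bridges, ordering paths by time and then by labels. When a vertex is settled, reveal its unrevealed edges one by one. Stop when $z$ is settled. Let $e_1,e_2,\dots$ be the revealed edges and $(\mathcal F_i)$ the resulting filtration. The edges of $\gamma$ are revealed in their order along $\gamma$. Put
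\[
a_i=\P(e_i\in\gamma\mid\mathcal F_i),\qquad b_i=\P(e_i\in\gamma,\ e_i\text{ is high}\mid\mathcal F_{i-1}).
\]
Changing a weight $\tau_e$ to $s$ increases $X$ by at most $s\one_{\{e\in\gamma\}}$. Expressing the conditional variance of each martingale increment through two independent values of $\tau_{e_i}$, we get
\begin{equation}\label{eq:var}
\Var X\le\E[\tau_e^2]\sum_i\E a_i^2.
\end{equation}

\emph{Step 1: comparing $a_i$ with $b_j$.}
Treat the settling of $z$ as a last step $j$, with $b_j=1$. Write $i\prec_nj$ if $e_i$ lies on the tree path to the vertex processed at step $j$, and is followed there by exactly $n$ edges, none of them high. This event belongs to $\mathcal F_{j-1}$. For given $j$ and $n$, it holds for at most one $i$. Following $\gamma$ from $e_i$ to its next high edge, or to $z$, gives
\[
a_i\le\E\Bigl[\sum_{j,n}\one_{\{i\prec_nj\}}b_j\Bigm|\mathcal F_i\Bigr].
\]
By Cauchy--Schwarz,
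\begin{equation}\label{eq:CS}
a_i^2\le T_i\,\E\Bigl[\sum_{j,n}\frac{\one_{\{i\prec_nj\}}b_j^2}{(n+1)^2}\Bigm|\mathcal F_i\Bigr],
\end{equation}
where $T_i=C\sum_n(n+1)^{d+2}\,\P(\exists j:i\prec_nj\mid\mathcal F_i)$.

In case (A), $T_i\le C$ by (F1) and (F3), because the $n$ edges following $e_i$ are unrevealed at step $i$.

In case (B), put $n_1=\lceil\log^2r\rceil$. Suppose that $e_i$ is at least $n_1$ levels from both ends, and that $i\prec_nj$ with $n\le n_1$. The midpoint of the $n$ edges is reached at least $cn$ time units after every vertex settled by step $i$. Since the weights are bounded, a ball of radius $c'n$ about this midpoint is unrevealed at step $i$. The ball contains an optimal path of $c''n$ edges with no high edge. By (F3) and a union bound over midpoints, the conditional probability is at most $Ce^{-cn}$. For larger $n$ we use the bound for $n_1$, noting that $n\le C|z|\le r^C$. So again $T_i\le C$.

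In case (B) it remains to treat the edges within $n_1$ levels of an end. Their contribution to $\sum\E a_i^2$ is at most the mean number of such edges on $\gamma$. This is $O(r)$ if $\ell(z)\le3n_1$, by \eqref{eq:g}. Otherwise, let $y$ be the last vertex of $\gamma$ at level $n_1$. The subpath $\gamma[0,y]$ has at most $C|y|$ edges. By (F2), \eqref{eq:cone}, the bound on $\Lambda(1/r)$ and a union bound, outside an event of probability $1/|z|$ we have
\[
X(\gamma[0,y])\ge c|y|-Cn_1,\qquad X(y,z)\ge-Cr\log r.
\]
As $g(z)\le r$, this gives $\E|y|\le Cr\log r=o(r^2)$. The other end is symmetric.

In both cases, summing \eqref{eq:CS} and using \eqref{eq:var} yields $\sum_j\E b_j^2\ge cr^2$. The last step contributes only $1$, and we now omit it.

\emph{Step 2: lowering weights.}
Given $\omega$, mark each $e_j$ independently with probability $\eps b_j$, where $\eps<1$. Replace each marked weight by its minimum with an independent low sample, and call the result $\omega'$. Evaluating on the original bridge $\gamma$,
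\[
\E X(\omega')\le\E X-\eps\delta_0\sum_j\E b_j^2.
\]
Given both configurations on $e_1,\dots,e_{j-1}$, the value $\omega'_{e_j}$ has density $1+O(\eps b_j)$ with respect to its original law. Compare with the process that draws $\omega'_{e_j}$ from the original law, and then draws $\omega_{e_j}$ from the same conditional kernel as before. Under that process, $\omega'$ has law $\P$. By the chain rule, the law of our $\omega'$ therefore has relative entropy at most $C\eps^2\sum_j\E b_j^2$ with respect to $\P$. (Formally, modify only the first finitely many steps and pass to the limit.) The entropy inequality gives
\[
\log\E e^{-\theta X/r}\ge-\theta+\Bigl(\frac{\theta\delta_0\eps}{r}-C\eps^2\Bigr)\sum_j\E b_j^2.
\]
Take $\eps$ to be a small multiple of $\theta/r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
For each $\theta$, the second moment of $e^{-\theta X(0,z)/r}$ is bounded by Lemma~\ref{lem:scale}. Lemma~\ref{lem:drift} and the Paley--Zygmund inequality then give
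\[
\liminf_m\P(X(0,z)\le-\kappa r)>0\qquad\text{for every }\kappa.
\]
Since $X(0,z)\ge-C|z|\ge-C'(\ell(z)+r)$, it follows that $\ell(z)/r\to\infty$.

Replace $(z,r)$ by $(z+3\e_1,2r)$, which preserves these conclusions. A fixed bridge to $3\e_1+v$ has at most $C(|v|+1)$ edges. So $\E(X(0,3\e_1+v)-C_0|v|)^+\le C$ for large $C_0$, by the second moment assumption. This gives (a).

Pass to a subsequence along which $X(0,jz)/r$ converges in law for every $j$. Choose a large $\kappa\ge400$ such that $-j\kappa$ is never an atom of the $j$th limit, and put $p_j=\lim_m\P(X(0,jz)\le-j\kappa r)$. The bound on $\Lambda$ gives $0<p_j\le e^{(C-\kappa)j}$. Hence $p_*=\sup_jp_j^{1/j}$ lies in $(0,1)$. Choose $i$ with $p_i^{0.9}\ge p_*^i$. Replacing $(z,r)$ by $(iz,ir)$ preserves (a), and gives (b) with $p=p_i$.
\end{proof}

\section{Proof of Proposition~\ref{prop:unique}}\label{sec:unique}
In this section, $o(\cdot)$ refers to $m\to\infty$, and is meant in probability for random terms.

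\subsection{Inserting one slab}
Consider a sustainable property. Choose $\eta=\eta_m>0$ tending to $0$ with $\E W(0,y_m)\le\eta\ell(y_m)/K$. For $3\le a\le\ell(x)-3$, put
\[
V=V(x,a)=\min_{\ell(v)=\ell(v')=a}\bigl\{W(0,v)+C_0|v-v'|+W(v',x)\bigr\},
\]
and let $v,v'$ be minimizers. To \emph{insert a slab} at $a$, translate the weights above level $a$ by $z$ and fill the gap with fresh weights. The new environment has law $\P$. Let $V'$ and $W'$ be its values of $V(x+z,a)$ and $W(0,x+z)$. By Proposition~\ref{prop:scale}(a),
\begin{equation}\label{eq:insert}
\max\{V',W'\}\le V+Z+1,\qquad\E Z\le r,
\end{equation}
where $Z=(X(v,v'+z)-C_0|v-v'|)^+$. In particular, $\E V\ge-r-1$.

Let $x_0$ be a multiple of $y_m$ with $N=\ell(x_0)$ very large, depending on $m$. Put $M=\lceil2\eta N/(Kr)\rceil$. Choose $J\in\{0,\dots,M-1\}$ and $a\in\{3,\dots,N-3\}$ uniformly and independently of everything else, and set $x=x_0+Jz$.

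Subadditivity gives $\E V(x_0,a)\le\eta N/K+C_m$, with $C_m$ independent of $N$. Telescoping over $J$ therefore gives $\E[V'-V]\ge-r$. Together with \eqref{eq:insert}, this shows that
\[
\Xi_m=(|V'-V|+Z)/r
\]
has mean at most $5$. Along a subsequence, $\Xi_m$ converges in law to some $\Xi$ with $\E\Xi\le5$.

Also $\E W(0,x)\le\eta N/K+M(r+1)\le4\eta N/K$, while $\E X(0,x)\ge0$. So the minimizing bridge has at most $4\eta N$ bad levels on average, and $a$ is good with probability $1-o(1)$. Cutting the bridge at its first and last visits to level $a$ gives $V\le W(0,x)+o(r)$.

We take $N$ so large that $M\to\infty$ and $N/k\to\infty$. Shifting $x$ and $a$ by fixed multiples of $z$ and $k$ then changes their law by $o(1)$ in total variation. So the statements about laws and probabilities also hold after such shifts. In particular,
\begin{equation}\label{eq:one}
W'\ge V'-o(r),\qquad|W'-V|\le(\Xi_m+o(1))r.
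\end{equation}

\subsection{Inserting a fast region}
Suppose that both $\cA$ and its complement are sustainable. Make the construction above independently for each, and call the results the two \emph{systems}. Fix a large $n$. We always let $m\to\infty$ before $n\to\infty$.

In each system, insert $n+2$ slabs at level $a$. Give the inserted region its own coordinates, with origin at $v'$. Slab $i$, for $0\le i\le n+1$, then lies between levels $ik$ and $(i+1)k$. Use the \emph{same} fresh weights, in these coordinates, for both systems. Since $v'$ is independent of the fresh weights, each system still has law $\P$.

Let $\pi_i$ be a bridge attaining $X(iz,(i+1)z)$, and put
\[
E_i=\{X(\pi_i)\le-\kappa r\},\qquad\pi=\pi_1\oplus\dots\oplus\pi_n,\qquad\Q=\P(\,\cdot\mid E_1\cap\dots\cap E_n).
\]
The density of $\Q$ is bounded as $m\to\infty$.

Let $\gamma$ be the $W$-minimizing bridge of either enlarged system. With $\Q$-probability $1-o(1)$, the insertion level is good for $\gamma$, and we assume this below. Since $K/k\to\infty$, Definition~\ref{def:good}(ii) applies throughout the inserted region. In particular, $\gamma$ never descends by $k/2$ levels there. A change of path or weights confined to this region affects only $O(K)$ levels, so it changes $\bad/K$ by $O(1)$.

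\begin{lem}\label{lem:ends}
For large $n$, with $\Q$-probability at least $3/4-o(1)$, the first vertex of $\gamma$ on $\pi$ lies on some $\pi_i$ with $i\le n/3$, and the last lies on some $\pi_i$ with $i\ge2n/3$.
\end{lem}
\begin{proof}
Suppose that the first such vertex is $u\in\pi_i$, with $i>n/3$. Let $\gamma'$ follow $\gamma$ up to $u$, and then $\pi_i$ up to $(i+1)z$. Define the \emph{value} of $\gamma'$ as its excess plus $1/K$ times the number of its bad levels more than $R$ below the inserted region. The second term does not depend on the inserted weights.

One can also reach $u$ by following the old minimizing bridge to $v$, crossing slab $0$, and following $\pi$. By minimality of $\gamma$, the value of $\gamma'$ is at most
\[
W(0,v)+C_0|v-v'|+Z-i\kappa r+O(1),
\]
where the first two terms refer to the old system and $Z$ refers to slab $0$.

The path $\gamma'$ shares no edge with $\pi_l$ for $l\ne i$. Apply (F4) in each of the slabs $1,\dots,n$ in turn, to the union over $i$ and $\gamma'$, and then divide by $\P(E_1\cap\dots\cap E_n)$. It follows that, for an upper bound, we may evaluate $\gamma'$ in independent unconditioned copies of all these slabs except slab $i$.

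Let $W^*$ be the value of $W$ for the whole system with the copies in all slabs $1,\dots,n$. Let $W^{(i)}$ be its value when slab $i$ keeps its conditioned weights. Write $X_l^*$ for $X(lz,(l+1)z)$ in the environment of $W^*$. Complete $\gamma'$ by the bridges attaining these values, and then by the old bridge from $v'$. This gives
\begin{equation}\label{eq:upper}
W^{(i)}\le V+Z+\sum_{l=1}^{n+1}(X_l^*)^+-\frac{n\kappa r}{3}+O(1).
\end{equation}
If $\gamma$ misses $\pi$, the same argument applied to all of $\gamma$ gives \eqref{eq:upper} with $W^*$ on the left. We include this case in the union.

On the other hand, insert the $n+2$ unconditioned slabs one at a time. By \eqref{eq:one},
\[
W^*\ge V-r\sum_{l=0}^{n+1}\Xi^{(l)}-o(r),
\]
where each $\Xi^{(l)}$ converges in law to $\Xi$. By truncation and Markov's inequality, $Z+\sum(X_l^*)^++r\sum\Xi^{(l)}\le100nr$ with probability at least $0.9-o(1)$. Since $\kappa\ge400$, on this event \eqref{eq:upper} forces $W^*-W^{(i)}\ge3nr$ for some $i$.

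Both $W^*$ and $W^{(i)}$ arise by inserting slab $i$ into the same unconditioned system. For $W^{(i)}$, the law of this slab has density at most $1/p+o(1)$. By \eqref{eq:one}, the probability of such a difference for some $i$ is at most
\[
n(1+1/p)\P(\Xi\ge n)+o(1).
\]
The first term tends to $0$ as $n\to\infty$, because $\E\Xi<\infty$. The last vertex is treated symmetrically.
\end{proof}

\begin{lem}\label{lem:meet}
Let $n'=\lfloor n^{3/4}\rfloor$, and fix a group of $n'$ consecutive slabs with indices in $[2n/5,3n/5]$. Consider the event that both minimizing bridges satisfy the conclusion of Lemma~\ref{lem:ends} but have no common vertex in this group. Its $\Q$-probability tends to $0$ as $m\to\infty$ and then $n\to\infty$.
\end{lem}
\begin{proof}
For $1\le i<j\le n+1$, let $\cB(i,j)$ be the event that some path from $iz$ to $jz$ stays strictly between levels $(i-1)k$ and $(j+1)k$, and has excess at most $-(j-i)\kappa r+\sqrt r$. Adding $\pi_{i-1}$ and $\pi_j$ turns such a path into a bridge. So the Harris inequality and Proposition~\ref{prop:scale}(b) give
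\begin{equation}\label{eq:B}
\P(\cB(i,j))\le p^{0.9(j-i)-1}+o(1).
\end{equation}
Suppose that $\gamma$ visits $u\in\pi_i$ and later $u'\in\pi_{j-1}$, where $j>i+1$. Minimality gives $X(\gamma[u,u'])\le X(\pi[u,u'])+O(1)$. Hence
\begin{equation}\label{eq:witness}
\pi[iz,u]\oplus\gamma[u,u']\oplus\pi[u',jz]
\end{equation}
witnesses $\cB(i,j)$.

If $u,u'$ are consecutive visits to $\pi$, this witness shares no edge with $\pi_{i+1},\dots,\pi_{j-2}$. By (F4), this has $\Q$-probability at most $p^{-4}\P(\cB(i,j))+o(1)$. Sum over $j-i\ge\sqrt n$. Outside an event of vanishing probability, each of the two bridges therefore meets $\pi$ within every $\lceil2\sqrt n\rceil$ consecutive slabs of the middle third.

In particular, both meet $\pi$ in margins of this width on the two sides of the group. Let $iz$ and $jz$ be the outer ends of the margins. Extending \eqref{eq:witness} along $\pi$, we obtain two witnesses of $\cB=\cB(i,j)$. If the bridges have no common vertex in the group, these witnesses are edge-disjoint there.

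Let $\phi$ be the conditional $\P$-probability of $\cB$ given the weights outside the group. By (F4), the conditional $\Q$-probability of two such witnesses is at most
\[
\min\{1,p^{-n'}\phi^2\}+o(1)\le p^{-n'/2}\phi+o(1).
\]
The variable $\phi$ depends on only $C\sqrt n$ conditioned slabs. By \eqref{eq:B}, its $\Q$-mean is at most $p^{0.9n'-C\sqrt n}+o(1)$. The resulting bound $p^{0.4n'-C\sqrt n}$ tends to $0$.
\end{proof}

Take two such groups, separated by one slab. By Lemmas~\ref{lem:ends} and~\ref{lem:meet}, with positive probability the two bridges have a common vertex $u$ in the first group and a common vertex $u'$ in the second. By Definition~\ref{def:good}(ii), $\cA(u,u')$ holds in one system and fails in the other, and $|u'-u|\le Cn'k$. Since $n'/n\to0$, the event $\cA(u,u')$ depends only on inserted weights. These are the same in both systems, which is a contradiction.\qed

\section{Proof of Theorem~\ref{thm:near}}
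By compactness, it suffices to treat $x/|x|$ in a neighbourhood of a given $\xi$. Use the corresponding $h$, and put $N=|x|$. Fix a large $n$, then a small $\delta\le\eps_n^2/3$, and then a small neighbourhood. By (F1) and (F2), almost surely for large $N$, all paths in question have at most $CN$ edges and excess at most $3\delta N$. So Lemma~\ref{lem:blocks}(iii) applies to them.

Mark a vertex if two self-avoiding paths from it, each with at most $Cn$ edges, have passage times differing by a number in $(0,\sqrt\delta)$. The probability of a mark tends to $0$ with $\delta$. Suppose that a block starts at a regular unmarked vertex, has excess at most $\eps_nn$, and is not optimal. By (R1), it then loses at least $\sqrt\delta$ against an optimal path. There are at most $\sqrt\delta N$ such blocks. Applying (F5) to the marks, we find that, for small $\delta$, at most $C\eps_nN$ edges lie outside typical blocks.

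The block endpoints and the set of typical blocks can be chosen in at most $e^{CN\log n/n}$ ways. Given these, there are at most $(2d)^{C\eps_nN}$ choices for the edges outside typical blocks. By (R3), there are at most $\exp\{s_+h(x)+C(\eps_n+\eps_n')N\}$ choices for the typical blocks. Since $s_+h(\xi)=\sigma(\xi)$ and $\sigma$ is continuous, the product is at most $e^{\sigma(x)+\eps|x|}$.\qed

\end{document}
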